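\documentclass[reqno]{amsart}

\usepackage{amssymb,mathtools,hyperref}
\hypersetup{colorlinks,linkcolor={blue},citecolor={blue},urlcolor={blue}}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\cl}{cl}
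\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Class groups and $S$-units]{Lower bounds on the $\ell$-rank of class groups via $S$-units}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\ell$ be a prime number. For extensions of number fields $K/F$ that satisfy a Galois-theoretic condition called $\ell$-divisibility, Martin bounded the $\ell$-rank of the class group of $K$ from below in terms of the number of primes of $F$ having some ramification index divisible by $\ell$. We give a short, self-contained proof of this bound and of its companion for strongly $\ell$-divisible extensions, with the same constants. The proof cuts a group of $S$-units into three layers, which are bounded by the class group, the unit group, and the degree. It also shows that the required ideal classes can be found among products of ramified primes.
\end{abstract}

\maketitle

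\section{Introduction}\label{sec:1}

Fix a prime number $\ell$. For an abelian group $A$, written multiplicatively, we put $\rk_\ell A=\dim_{\bF_\ell}A/A^\ell$ and call this the $\ell$-rank of $A$. The purpose of this note is to give a simple proof of Martin's lower bound \cite{martin} on the $\ell$-rank of the ideal class group $\Cl(K)$ of a number field $K$.

That ramification produces ideal classes has been known since Gauss's genus theory. We refer to the introduction of \cite{martin} for a guide to the literature and recall only the line of work that leads to Martin's theorem. It begins with Brumer and Rosen \cite{rosen} for Galois extensions of $\bQ$, and continues with the following result for arbitrary number fields.

\begin{theorem}[Roquette--Zassenhaus \cite{roquette}]\label{thm:rz}
If $s$ rational primes generate $\ell^\text{th}$ powers of ideals in a number field $K$, then $\rk_\ell\Cl(K)\geq s-2([K:\bQ]-1)$.
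\end{theorem}

Connell and Sussman \cite{connell} sharpened the constant and allowed other base fields, under a restriction on the ideal classes of the primes being counted. A relative version without that restriction, but with a larger constant, was proved by Wang \cite{wang2} using the Galois cohomology of units. In all of these results a prime is counted only if \emph{all} of its ramification indices are multiples of $\ell$. Martin found a condition on the Galois group under which \emph{one} such index is enough.

\begin{notation}\label{not:main}
Throughout, $K/F$ is an extension of number fields with normal closure $L$, and $G=\Gal(L/F)$ and $H=\Gal(L/K)$. The conjugacy class of $\tau$ in a group $G'$ is $\cl_{G'}(\tau)$. A prime of a number field is a nonzero prime ideal of its ring of integers. We write
\begin{itemize}
\item $T_\ell(K/F)$ for the number of primes of $K$ whose ramification index over $F$ is a multiple of $\ell$,
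\item $t_\ell(K/F)$ for the number of primes of $F$ that lie below these, and
\item $e_\ell(K/F)$ for the largest integer $e$ such that $\ell^e$ divides $[K:F]$.
\end{itemize}
\end{notation}

\begin{definition}[{\cite[Definition 1.3]{martin}}]\label{def:div}
The extension $K/F$ is \emph{$\ell$-divisible} if $G$ has subgroups $G_1,\dots,G_\delta$, each containing $H$, with the following property: every $\sigma\in G-H$ of order $\ell$ is conjugate in $G$ to an element $\tau$ of some $G_i$ for which $\cl_{G_i}(\tau)\cap H=\emptyset$. The least possible $\delta$ is denoted $\delta_\ell(K/F)$.
\end{definition}

Towers of Galois extensions and subextensions of nilpotent extensions are examples; see the appendix of \cite{martin}. Here is the main theorem of that paper.

\begin{theorem}[{Martin \cite[Theorem 1.4]{martin}}]\label{thm:1}
Every $\ell$-divisible extension $K/F$ with $t_\ell(K/F)\geq 1$ satisfies
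$$\rk_\ell\Cl(K)\geq\frac{t_\ell(K/F)}{\delta_\ell(K/F)}-\rk_\ell\cO_K^*+\rk_\ell\cO_F^*-e_\ell(K/F).$$
\end{theorem}

A stronger hypothesis allows primes to be counted in $K$ instead of $F$.

\begin{definition}[{\cite[Definition 1.8]{martin}}]\label{def:strong}
The extension $K/F$ is \emph{strongly $\ell$-divisible} if $G$ has subgroups $G_1,\dots,G_\delta$, each containing $H$, with the following property: every $\sigma\in G-H$ of $\ell$-power order with $\sigma^\ell\in H$ lies in some $G_i$ for which $\cl_{G_i}(\sigma)\cap H=\emptyset$. The least possible value of $\frac{1}{\ell}\sum_i[G_i:H]$ is denoted $\Delta_\ell(K/F)$.
\end{definition}

\begin{theorem}[{Martin \cite[Theorem 1.9]{martin}}]\label{thm:2}
Every strongly $\ell$-divisible extension $K/F$ with $T_\ell(K/F)\geq 1$ satisfies
$$\rk_\ell\Cl(K)\geq\frac{T_\ell(K/F)}{\Delta_\ell(K/F)}-\rk_\ell\cO_K^*+\rk_\ell\cO_F^*-e_\ell(K/F).$$
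\end{theorem}

The only earlier proofs we know of are Martin's, and we keep his idea of passing to the fixed field $E$ of each $G_i$. The main work is then to bound the number of primes of $E$ that become $\ell^\text{th}$ powers in $K$. Martin imports an inequality from partway through a proof of Connell and Sussman. It involves $\rk_\ell\Cl(E)$ and the rank of an auxiliary quotient, and a further argument, which separates principal from nonprincipal ideals, is needed to compare these two ranks with the number of primes.

We replace both steps by one observation. If $S$ is the set of primes in question, then the $S$-units of $E$ have $\ell$-rank exactly $|S|+\rk_\ell\cO_E^*$, \emph{whatever the ideal classes of the primes in $S$ may be}. So it suffices to follow these $S$-units into $K$, and the rank of $\Cl(E)$ never appears. We also replace the use of conjugacy of Sylow subgroups in \cite{martin} by an orbit count. Beyond basic field and group theory, the proof needs only the finiteness of class numbers, the finite generation of unit groups, and the first properties of inertia groups \cite[Chapter I]{neukirch}.

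The individual tools are classical. The two maps that we apply to $S$-units are those in the exact sequence for the group of ``virtual units'' \cite[Section 5.2]{cohen}, the group on which the Connell--Sussman inequality is also based. Taking traces is a well-known way to prove linear independence of radicals, a subject treated for instance in \cite{mordell}. The description of ramification indices as orbit lengths is standard, and Wang \cite{wang1} uses it in connection with Theorem~\ref{thm:rz}.

\section{Proofs of Theorems \ref{thm:1} and \ref{thm:2}}\label{sec:2}

\begin{notation}
For a field $E$ between $F$ and $K$, let $S(K/E)$ be the set of primes $q$ of $E$ such that $q\cO_K$ is the $\ell^\text{th}$ power of an ideal. This set is finite because its members ramify in $K$. Also put
$$B=\rk_\ell\Cl(K)+\rk_\ell\cO_K^*-\rk_\ell\cO_F^*+e_\ell(K/F).$$
\end{notation}

The two theorems say that $t_\ell(K/F)\leq\delta_\ell(K/F)B$ and $T_\ell(K/F)\leq\Delta_\ell(K/F)B$. Our first lemma shows that each $S(K/E)$ has at most $B$ elements, and our second provides a supply of such elements. We use freely that the $\ell$-rank of a finitely generated abelian group is at least that of any subgroup.

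\begin{lemma}\label{lem:units}
If $F\subseteq E\subseteq K$, then $|S(K/E)|\leq B$.
\end{lemma}

\begin{proof}
Let $S=S(K/E)$, and let $U$ be the group of $S$-units of $E$, that is, of all $a\in E^*$ with valuation $0$ at every prime outside $S$. The valuations at $S$ give a map $U\to\bZ^S$ with kernel $\cO_E^*$. Its image has finite index because $\Cl(E)$ is finite. Hence $U\simeq\cO_E^*\times\bZ^{|S|}$, and
\begin{equation}\label{eq:rank}
\dim_{\bF_\ell}U/U^\ell=|S|+\rk_\ell\cO_E^*\geq|S|+\rk_\ell\cO_F^*.
\end{equation}
Now set $U_1=U\cap\cO_K^*K^{*\ell}$ and $U_2=U\cap K^{*\ell}$. We bound the dimensions of the three quotients in the chain
$$U\supseteq U_1\supseteq U_2\supseteq U^\ell.$$

First, by definition of $S$, each $a\in U$ satisfies $a\cO_K=\fa^\ell$ for a unique fractional ideal $\fa$ of $K$. Sending $a$ to the class of $\fa$ is a homomorphism $U\to\Cl(K)$ with kernel $U_1$. Thus $\dim U/U_1\leq\rk_\ell\Cl(K)$.

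Second, $U_1/U_2$ embeds in $\cO_K^*K^{*\ell}/K^{*\ell}$, which is a quotient of $\cO_K^*/\cO_K^{*\ell}$. Thus $\dim U_1/U_2\leq\rk_\ell\cO_K^*$.

Third, choose $\beta_1,\dots,\beta_r\in K^*$ whose $\ell^\text{th}$ powers represent a basis of $U_2/U^\ell$. The $\ell^r$ monomials $\beta_1^{n_1}\cdots\beta_r^{n_r}$ with $0\leq n_j<\ell$ span the field $E(\beta_1,\dots,\beta_r)$ over $E$. If $\mu$ and $\nu$ are monomials with different exponents, then $a=(\mu/\nu)^\ell$ lies in $U$ but not in $U^\ell=U\cap E^{*\ell}$. As $\ell$ is prime, $X^\ell-a$ is irreducible over $E$ (a root of degree $d<\ell$ would give $a^d\in E^{*\ell}$ on taking norms, hence $a\in E^{*\ell}$). It follows that $\Tr_{K/E}(\mu/\nu)=0$. Given a relation $\sum_\mu c_\mu\mu=0$ over $E$, we may therefore divide by any monomial $\nu$ and take the trace to get $[K:E]c_\nu=0$. So the monomials form a basis, and $\ell^r=[E(\beta_1,\dots,\beta_r):E]$ divides $[K:F]$. Thus $\dim U_2/U^\ell\leq e_\ell(K/F)$.

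Adding the three bounds and comparing with \eqref{eq:rank} gives $|S|\leq B$.
\end{proof}

For a prime $\fP$ of $L$, let $I(\fP)\leq G$ be its inertia group over $F$. Recall that $I(g\fP)=gI(\fP)g^{-1}$ for $g\in G$, and that the ramification index of $\fP$ over the fixed field of a subgroup $G'\leq G$ is $|I(\fP)\cap G'|$.

\begin{lemma}\label{lem:inertia}
Let $H\leq G'\leq G$, let $E$ be the fixed field of $G'$, and let $\fP$ be a prime of $L$. If $I(\fP)\cap G'$ contains an element $\tau$ of $\ell$-power order with $\cl_{G'}(\tau)\cap H=\emptyset$, then $\fP\cap E\in S(K/E)$.
\end{lemma}

\begin{proof}
Any prime $\fq$ of $K$ above $\fP\cap E$ lies below $g\fP$ for some $g\in G'$. Its ramification index over $E$ is $[J:J\cap H]$, where $J=I(g\fP)\cap G'$. The element $g\tau g^{-1}\in J$ permutes the left cosets of $J\cap H$ in $J$. It fixes none of them, since no $G'$-conjugate of $\tau$ is in $H$. All of its orbits therefore have length divisible by $\ell$, and so $\ell$ divides $[J:J\cap H]$.
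\end{proof}

\begin{customthm}{\ref{thm:1}}
If $K/F$ is $\ell$-divisible and $t_\ell(K/F)\geq1$, then $B\geq t_\ell(K/F)/\delta_\ell(K/F)$.
\end{customthm}

\begin{proof}
Take $G_1,\dots,G_\delta$ as in Definition~\ref{def:div} with $\delta=\delta_\ell(K/F)$, and let $F_i$ be the fixed field of $G_i$. Let $p$ be a prime counted by $t_\ell(K/F)$, and let $\fP$ be a prime of $L$ above $p$. Then $\ell$ divides $|I(\fP)|$, so $I(\fP)$ has an element $\sigma$ of order $\ell$. The conjugates of $H$ intersect trivially because $L$ is the normal closure, so some conjugate of $\sigma$ is outside $H$. Definition~\ref{def:div}, applied to that conjugate, yields $i$ and $g\in G$ such that $\tau=g\sigma g^{-1}$ lies in $G_i$ and $\cl_{G_i}(\tau)\cap H=\emptyset$. Since $\tau\in I(g\fP)$, Lemma~\ref{lem:inertia} shows that the prime $g\fP\cap F_i$, which lies above $p$, belongs to $S(K/F_i)$. A prime of $F_i$ lies above only one prime of $F$, so Lemma~\ref{lem:units} gives
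$$1\leq t_\ell(K/F)\leq\sum_{i=1}^\delta|S(K/F_i)|\leq\delta B.$$
In particular $\delta>0$, and we may divide by it.
\end{proof}

The second theorem follows from the same two lemmas.

\begin{customthm}{\ref{thm:2}}
If $K/F$ is strongly $\ell$-divisible and $T_\ell(K/F)\geq1$, then $B\geq T_\ell(K/F)/\Delta_\ell(K/F)$.
\end{customthm}

\begin{proof}
Take $G_1,\dots,G_\delta$ as in Definition~\ref{def:strong}, attaining $\Delta_\ell(K/F)$, and let $F_i$ be the fixed field of $G_i$. Let $\fp$ be a prime counted by $T_\ell(K/F)$, and let $\fP$ be a prime of $L$ above $\fp$. Since $\ell$ divides $[I(\fP):I(\fP)\cap H]$, a Sylow $\ell$-subgroup of $I(\fP)$ has an element $\rho\notin H$. Let $\sigma$ be the last term of $\rho,\rho^\ell,\rho^{\ell^2},\dots$ that is outside $H$. Definition~\ref{def:strong} applies to $\sigma$, so $\fp\cap F_i\in S(K/F_i)$ for some $i$ by Lemma~\ref{lem:inertia}. A member of $S(K/F_i)$ has at most $[K:F_i]/\ell=[G_i:H]/\ell$ primes of $K$ above it. Hence Lemma~\ref{lem:units} gives
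$$1\leq T_\ell(K/F)\leq\sum_{i=1}^\delta\frac{[G_i:H]}{\ell}\,|S(K/F_i)|\leq\Delta_\ell(K/F)B.$$
In particular $\Delta_\ell(K/F)>0$, and we may divide by it.
\end{proof}

An example shows why nonprincipal primes need no separate treatment in Lemma~\ref{lem:units}. Suppose that $\ell=2$, $E=\bQ(\sqrt{-5})$, and $S$ consists of the nonprincipal prime $q=(2,1+\sqrt{-5})$. Then $2\cO_E=q^2$ and $U=\langle-1,2\rangle$. Every element of $U$ has even valuation at $q$, so the valuation modulo $2$ detects nothing. Nevertheless $2$ is not a unit times a square in $E$, and so $q$ contributes its full dimension to $U/U^2$.

Finally, the class group entered Lemma~\ref{lem:units} only through the classes of the ideals $\fa$. These ideals are supported above $S(K/E)$, hence on primes whose ramification index over $F$ is a multiple of $\ell$. Our proofs therefore give slightly more than was claimed. (Subgroups generated by ramified ideals also carry the bounds of \cite{roquette} and \cite{wang2}.)

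\begin{proposition}
Theorems~\ref{thm:1} and \ref{thm:2} remain true when $\Cl(K)$ is replaced by its subgroup generated by the classes of the primes counted by $T_\ell(K/F)$.\qed
\end{proposition}

\end{document}
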